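\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\gc}{[\hspace{-0.65mm}[}
\newcommand{\dc}{]\hspace{-0.65mm}]}
\newcommand{\ia}{i,\alpha}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sd}{\mathfrak{S}_d}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\oq}{\mathcal{O}_q}
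\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ {\bf #1}\par}

\begin{document}

\title{The Hochschild homology and cohomology of quantum matrices
for all values of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Hochschild cohomology and twisted Hochschild homology of
quantum matrices in all degrees and for every nonzero value of $q$, roots of
unity included. The dimensions are sums of mixed Hodge numbers of explicit
varieties of matrices. This is deduced from a description of the Hochschild
complex over $\Z[q^{\pm1}]$ in terms of equivariant $K$-theory. As
corollaries, we find exactly which weights occur, and we prove linkage and
translation principles at roots of unity.
\end{abstract}

\vskip .5cm
\noindent
{\em 2020 Mathematics subject classification:} 16E40, 16T20, 19L47, 20C08, 20G42
\vskip .5cm
\noindent
{\em Key words:} Quantum matrices, root of unity, Hochschild cohomology,
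twisted Hochschild homology, affine Hecke algebra, equivariant $K$-theory.

\section*{Introduction}

Launois and Lenagan, \cite{ll}, began the study of the Hochschild cohomology of
the algebra $\oq(M_n)$ of quantum matrices of arbitrary size. They proved that
$\HH^1$ is free of rank $2n-1$ over the centre when $q$ is not a root of unity;
the case $n=2$ is due to Alev and Chamarie, \cite{ac}. Their motivation came in
part from the homology of quantum groups, computed for formal deformations by
Feng and Tsygan, \cite{ft}, and studied with twisted coefficients by Hadfield
and Kr\"ahmer, \cite{hk1,hk2}. Since then, Towers, \cite{tow}, has found the
whole Hochschild cohomology of $\oq(M_2)$ for transcendental $q$. Kaygun and
S\"utl\"u, \cite{ks1,ks2}, have treated the homology of $\oq(M_2)$ and, away
from roots of unity, the homology of $\oq(M_n)$ with one-dimensional
coefficients.

Our aim is to treat $R=\oq(M_{m,n})$ for all sizes, in all degrees and for all
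$q$. Roots of unity are the main difficulty. At such values $R$ is a finite
module over its centre, the homology jumps, and the Hecke algebras that govern
the relations of $R$ need not be semisimple. Nevertheless, a single formula
covers every case.

The algebra $R$ is graded by row sums $\br=(r_i)$ and column sums
$\bc=(c_\alpha)$. Let $\sigma$ be the automorphism that multiplies the
generator $Y_{\ia}$ by $a_ib_\alpha$. Consider the complex $m\times n$ matrices
$P$ with entries $\sum_{l\geq1}P_{\ia,l}\,t^{-l}$ whose first $i$ rows have
McMillan degree $r_1+\dots+r_i$ and whose first $\alpha$ columns have McMillan
degree $c_1+\dots+c_\alpha$, for all $i$ and $\alpha$. Let
$\cP^\sigma_{\br,\bc}$ be the variety of those for which $P_{\ia,l}=0$ unless
$a_ib_\alpha q^{r_i+c_\alpha}=q^{2l}$. We prove in Theorem~\ref{main} that, over
a field of characteristic $0$,
$$\dim \HH^\sigma_k(R)_{\br,\bc}
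=\sum_{e}\dim \gr^W_{2e}H_c^{2e+k}(\cP^\sigma_{\br,\bc},\Q).$$
Poincar\'e duality then gives the Hochschild cohomology. The formula is the
specialisation of Theorem~\ref{integral}, which holds over the integers: the
Hochschild complex is homotopy equivalent to a complex of equivariant
Grothendieck groups, in which $q$, $a_i$ and $b_\alpha$ are the equivariant
parameters. Giving values to these parameters amounts to passing to a fixed
locus.

The idea of the proof is as follows. The relations of $R$ are expressed by the
Hecke algebra of a symmetric group. The Hochschild complex also involves a
cyclic rotation, and adding it produces the affine Hecke algebra. After the
generators have been sorted by rows, the Hochschild complex becomes a small
complex $\bD(N)$, built from a single module $N$ over this algebra. We resolve
$N$ by the Grothendieck groups of some varieties of flags. Applied to one of
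these groups, $\bD$ gives a complex of free modules whose homology is
supported in codimension at least the length of the complex. Such a complex has
homology in degree $0$ only, and this allows us to pass to geometry without
excluding any value of $q$.

The link between affine Hecke algebras and equivariant $K$-theory is due to
Kazhdan and Lusztig, \cite{kl2}, and Ginzburg, see \cite{cg}. Cautis and
Kamnitzer, \cite{ck}, have related quantum groups to $K$-theory with $q$ acting
by loop rotation, as it does here. The complex that we arrive at is an
equivariant form of a weight complex in the sense of Gillet and Soul\'e,
\cite{gs}.

The last section contains three applications whose conclusions can be read
without any geometry. First, the weights that occur in the homology are
described by a system of congruences. Next, when $q^2$ has order at least
$\min(m,n)$, the weight zero part of $\HH^*(R)$ has the Betti numbers of an
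open positroid variety; for coprime $m$ and $n$, the work of Galashin and Lam,
\cite{gl}, turns this into a sum over Dyck paths. Finally, we compare different
roots of unity, and show that the Betti numbers at all orders are governed by
those at orders at most $m+n$.

\section{Quantum matrices, polar parts and the affine Hecke algebra.}

This section introduces the two sides of the main theorem and the complex that
will be used to connect them.

\subsection{The Hochschild complex of quantum matrices.}

We fix the following notation.

\medskip\noindent
$\bullet$ $\gc a,b\dc:=\{i\in\Z\mid a\leq i\leq b\}$.\\
$\bullet$ $K$ is a field of characteristic $0$, and {\bf $q\in K^*$ is
arbitrary}.\\
$\bullet$ $R=\oq(M_{m,n})$ is the $K$-algebra with generators $Y_{\ia}$, for
$i\in\gc1,m\dc$ and $\alpha\in\gc1,n\dc$, and relations
$$\begin{array}{ll}
Y_{i,\beta}Y_{\ia}=q^{-1}Y_{\ia}Y_{i,\beta},\qquad&
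Y_{j,\alpha}Y_{\ia}=q^{-1}Y_{\ia}Y_{j,\alpha},\\
Y_{j,\alpha}Y_{i,\beta}=Y_{i,\beta}Y_{j,\alpha},&
Y_{j,\beta}Y_{\ia}=Y_{\ia}Y_{j,\beta}-(q-q^{-1})Y_{i,\beta}Y_{j,\alpha},
\end{array}$$
where $i<j$ and $\alpha<\beta$.\\
$\bullet$ $\sigma$ is the automorphism with $\sigma(Y_{\ia})=a_ib_\alpha Y_{\ia}$,
where $a_i,b_\alpha\in K^*$.\\
$\bullet$ We also use $q,a_i,b_\alpha$ as indeterminates, and set
$A:=\Z[q^{\pm1}]$, $A_a:=A[a_1^{\pm1},\dots,a_m^{\pm1}]$,
$A_b:=A[b_1^{\pm1},\dots,b_n^{\pm1}]$ and $\Lambda:=A_a\otimes_AA_b$. Thus $K$
is a $\Lambda$-algebra.

\medskip
The twisted Hochschild homology $\HH^\sigma_*(R)$ is the homology of the complex
with $R^{\otimes(k+1)}$ in degree $k$ and differential $\sum_j(-1)^jd_j$. Here
$d_j$ multiplies the factors $f_j$ and $f_{j+1}$ of
$f_0\otimes\dots\otimes f_k$ when $j<k$, while
$$d_k(f_0\otimes\dots\otimes f_k)=\sigma(f_k)f_0\otimes f_1\otimes\dots\otimes f_{k-1}.$$
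A product of generators has {\em weight} $(\br,\bc)$ if it has $r_i$ factors
from row $i$ and $c_\alpha$ factors from column $\alpha$. The complex is graded
by weights. In weight zero its homology is $K$, in degree $0$. A row with
$r_i=0$, or a column with $c_\alpha=0$, plays no part in weight $(\br,\bc)$,
and we always delete it. So we fix a weight with all $r_i,c_\alpha>0$, and set
$d:=\sum r_i=\sum c_\alpha$.

The algebra $R$ and its PBW basis are defined over $A$. We denote by
$\mathbf{C}$ the part of weight $(\br,\bc)$ of the twisted Hochschild complex
formed over $\Lambda$. It consists of free $\Lambda$-modules, and
$\HH^\sigma_*(R)_{\br,\bc}$ is the homology of $\mathbf{C}\otimes_\Lambda K$.

We cut $\gc1,d\dc$ into consecutive blocks in two ways. The {\em row blocks}
have sizes $r_1,\dots,r_m$, and block $i$ ends at $p_i:=r_1+\dots+r_i$. The
{\em column blocks} have sizes $c_n,\dots,c_1$, in this order, and block
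$\alpha$ starts at $j_\alpha:=c_n+\dots+c_{\alpha+1}+1$. Let $I_\br$,
respectively $J_\bc$, be the set of $k$ such that $k$ and $k+1$ lie in the same
row block, respectively column block.

\subsection{Varieties of polar parts.}

A {\em polar part} is an element of the $\C[t]$-module $\C[t^{\pm1}]/\C[t]$. Let
$P$ be a matrix of polar parts $P_{\ia}=\sum_{l\geq1}P_{\ia,l}\,t^{-l}$. Its
{\em Hankel matrix} has rows $(i,l)$ with $l\geq0$, columns $(\alpha,l')$ with
$l'\geq1$, and entries $P_{\ia,l+l'}$. The rank of the Hankel matrix is the
{\em McMillan degree}, or simply the degree, of $P$. It is the dimension of the
$\C[t]$-module generated by the rows of $P$, and also of the module generated
by the columns. By the Smith normal form, it is the highest order of a pole of
a minor of $P$.

Let $\cP=\cP_{\br,\bc}$ be the set of $m\times n$ matrices of polar parts whose
first $i$ rows have degree $r_1+\dots+r_i$ and whose first $\alpha$ columns
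have degree $c_1+\dots+c_\alpha$, for all $i$ and $\alpha$. All poles have order
at most $d$, so $\cP$ is a locally closed subvariety of $\C^{mnd}$. Let $\T$ be
the complex torus with representation ring $\Lambda$. It acts on $\cP$ by
\begin{equation}\label{action}
P_{\ia,l}\longmapsto a_ib_\alpha q^{r_i+c_\alpha-2l}P_{\ia,l}.
\end{equation}
For the given values of the parameters in $K$, set
$$\cP^\sigma_{\br,\bc}:=\{P\in\cP\mid P_{\ia,l}=0\mbox{ unless }
a_ib_\alpha q^{r_i+c_\alpha}=q^{2l}\mbox{ in }K\}.$$
For a complex variety $\mathcal{X}$, set
$$h_k(\mathcal{X}):=\sum_e\dim\gr^W_{2e}H_c^{2e+k}(\mathcal{X},\Q),$$
where $W$ is Deligne's weight filtration, \cite{del}. Observe that
$h_k(\mathcal{X}\times\C)=h_k(\mathcal{X})$.

We write $G^H(\mathcal{X})$ for the Grothendieck group of coherent sheaves that
are equivariant for a torus $H$. We call $\mathcal{X}$ {\em paved} if it has a
filtration by closed $H$-stable subvarieties whose successive differences, the
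cells, are linear representations of $H$. In that case the structure sheaves of
the closures of the cells form a basis of $G^H(\mathcal{X})$ over the
representation ring, \cite[Section 5.5]{cg}. Recall that the origin in a line
of weight $\lambda$ has class $1-\lambda^{-1}$.

\subsection{The affine Hecke algebra and the complex $\bD$.}

Let $\He$ be the $A$-algebra generated by $T_1,\dots,T_{d-1}$ and $\pi^{\pm1}$,
subject to the braid relations, the relations
$$(T_k-q^{-1})(T_k+q)=0,\qquad \pi T_k\pi^{-1}=T_{k+1}\quad(k\leq d-2),$$
and the centrality of $\pi^d$. The following facts are standard, see
\cite{lus}. The elements
$$X_k:=T_{k-1}\cdots T_1\,\pi\,T_{d-1}^{-1}\cdots T_k^{-1}$$
generate a Laurent polynomial ring $S:=A[X_1^{\pm1},\dots,X_d^{\pm1}]$, whose
symmetric elements are central in $\He$, and $\He=\bigoplus_{w\in\Sd}T_wS$.
Write $s_{k,l}$ for a transposition and $s_k:=s_{k,k+1}$, and set
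$$\eta_{k,l}:=qX_l-q^{-1}X_k,\qquad \partial_k:=(X_k-X_{k+1})^{-1}(1-s_k).$$
Then $\He$ embeds in the skew group ring $\mathrm{Frac}(S)\rtimes\Sd$ by
\begin{equation}\label{DL}
T_k=q^{-1}+\eta_{k,k+1}\,\partial_k .
\end{equation}

Let $N$ be the free $A_b$-module on the tensors
$e_{\alpha_1}\otimes\dots\otimes e_{\alpha_d}$ in which each $\alpha$ occurs
$c_\alpha$ times. Following Jimbo, \cite{jim}, let $T_k$ act on the factors $k$
and $k+1$ by
$$e_\beta\otimes e_\alpha\longmapsto\left\{\begin{array}{ll}
e_\alpha\otimes e_\beta&\mbox{if }\beta<\alpha,\\
q^{-1}e_\alpha\otimes e_\alpha&\mbox{if }\beta=\alpha,\\
e_\alpha\otimes e_\beta-(q-q^{-1})e_\beta\otimes e_\alpha&\mbox{if }\beta>\alpha.
\end{array}\right.$$
Let $\pi$ move the last factor $e_{\alpha_d}$ to the front and multiply by
$b_{\alpha_d}$. This makes $N$ an $\He$-module, familiar from twisted periodic
spin chains.

\begin{lemma}\label{presentation}
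The $\He\otimes_AA_b$-module $N$ is generated by
$v_0:=e_n^{\otimes c_n}\otimes\dots\otimes e_1^{\otimes c_1}$, with defining
relations
$$T_jv_0=q^{-1}v_0\quad(j\in J_\bc),\qquad
X_{j_\alpha+j}v_0=b_\alpha q^{c_\alpha-1-2j}v_0\quad(0\leq j<c_\alpha).$$
\end{lemma}

\begin{proof}
The operator $X_{j_\alpha+j}$ carries one factor $e_\alpha$ of $v_0$ once round
the tensor product. It passes $c_\alpha-1-j$ equal factors and all the smaller
ones by means of the $T_k^{-1}$, and then all the larger ones and $j$ equal
ones by means of the $T_k$. The relations follow. As $T_k^{-1}$ interchanges a
decreasing pair of factors, $v_0$ generates $N$. The module defined by the
relations is spanned over $A_b$ by $d!/\prod c_\alpha!$ elements $T_wv_0$, and
this number is the rank of $N$.
\end{proof}

Let $\He_\br$ be the subalgebra generated by $S$ and the $T_k$ with
$k\in I_\br$. It is the tensor product of the affine Hecke algebras of the row
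blocks. The rotation of block $i$ is
\begin{equation}\label{pii}
\pi_i:=X_{p_{i-1}+1}T_{p_{i-1}+1}\cdots T_{p_i-1}
=T_{p_{i-1}}\cdots T_1\,\pi\,T_{d-1}^{-1}\cdots T_{p_i}^{-1}.
\end{equation}
Set $\widehat I:=\{(i,j)\mid i\in\gc1,m\dc,\ j\in\Z/r_i\Z\}$. We regard $I_\br$
as a subset of $\widehat I$ by identifying $p_{i-1}+j$ with $(i,j)$ for
$0<j<r_i$. When $r_i\geq2$, define $T_{(i,0)}$ so that
$\pi_iT_{(i,j)}\pi_i^{-1}=T_{(i,j+1)}$ for all $j$. A subset of $\widehat I$ is
{\em proper} if it omits at least one $(i,j)$ for each $i$.

For a module $M$, set $M^s:=\ker(T_s+q)$ and $M^I:=\bigcap_{s\in I}M^s$. Note
that $(T_s-q^{-1})M\subseteq M^s$. If $I$ is proper, then a product of powers
of the $\pi_i$ carries $M^I$ onto $M^{I'}$ for some $I'\subseteq I_\br$. We
refer to this as {\em rotation}.

Suppose that modules $M_I$ are indexed by a family of finite sets that is
closed under taking subsets, and that there are compatible maps
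$M_I\to M_{I\setminus\{s\}}$. Their {\em cube complex} is
$\bigoplus_IM_I\otimes\bigwedge^{|I|}\Z^I$, graded by $|I|$, with the
alternating sum of these maps as differential. For an $\He_\br$-module $M$, let
$\bD(M)$ be the cube complex of the $M^I$ with $I$ proper. It lies in degrees
$0,\dots,d-m$. We make it a complex of $A_a$-modules by letting $a_i^{-1}$ act
by $\pi_i$ on $M$ and, at the same time, by $(i,j)\mapsto(i,j+1)$ on
$\widehat I$.

Let $\chi:\He_\br\to A_a$ be the homomorphism with $\chi(T_s)=q^{-1}$ and
$\chi(\pi_i)=a_i^{-1}$. Since $X_{k+1}=T_kX_kT_k$, we have
\begin{equation}\label{chi}
\chi(X_{p_{i-1}+j})=a_i^{-1}q^{r_i+1-2j}\qquad(1\leq j\leq r_i).
\end{equation}

\begin{lemma}\label{lemmaD}
Let $M$ be an $\He_\br$-module.
\begin{enumerate}
\item $H_0(\bD(M))=M/\sum_{k\in I_\br}SM^k$, and $\He_\br$ acts on this module
through $\chi$.
\item Every central element of $\He_\br$ that lies in $\ker\chi$ annihilates
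the homology of $\bD(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $A$-submodule that contains $M^k$ is stable under $T_k$. Hence
$\sum_sM^s$, which is stable under the $\pi_i^{\pm1}$, and $\sum_kSM^k$, which
is stable under $S$, are both equal to the $\He_\br$-submodule generated by the
$M^k$. Each $T_s$ acts on the quotient as $q^{-1}$. This proves 1.

The algebra $\He_\br$ is the Hecke algebra of a product of extended affine
symmetric groups. Let $\{\mathsf{c}_w\}$ be its Kazhdan--Lusztig basis,
\cite{kl1}, normalised so that $T_s\mathsf{c}_w=-q\mathsf{c}_w$ when $sw<w$.
For proper $I$, the module $(\He_\br)^I$ is spanned by the $\mathsf{c}_w$ whose
left descent set contains $I$. The functor $M\mapsto M^I$ is represented by the
left ideal $L_I$ spanned by the $\mathsf{c}_w$ whose right descent set contains
$I$. Thus $\bD(L_I)$ is a direct sum, over these $w$, of the augmented chain
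complexes of the simplices on their left descent sets. It therefore has
homology in degree $0$ only.

So the terms of $\bD$ are sums of representable functors, and $\bD$ is acyclic
on the representing objects. By the method of acyclic models, a natural
endomorphism of $\bD$ that vanishes on $H_0$ is null-homotopic. By 1, this
applies to the elements in 2.
\end{proof}

\section{Hochschild homology.}

We first construct a resolution of $N$. We then identify $\mathbf{C}$ with
$\bD(N)$, and finally use the resolution to compute $\bD(N)$.

\subsection{A resolution of $N$.}

Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis of $\C^d$, and let
$\epsilon_{k,l}$ be the matrix units. Denote by $\fn$ the space of strictly
upper triangular matrices, and by $\fn_J$ the subspace where $x_{j,j+1}=0$ for
all $j\in J$. Let $\cB$ be the variety of complete flags $F$ in $\C^d$, and set
$F^w_j:=\langle\epsilon_{w(1)},\dots,\epsilon_{w(j)}\rangle$ for $w\in\Sd$. The
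torus $\T_d$ with representation ring $S$ acts on $\C^d$ by
$h=\mathrm{diag}(X_1,\dots,X_d)$, and on $\fn$ by $x\mapsto q^{-2}hxh^{-1}$.
For $J\subseteq J_\bc$, set
$$Z_J:=\{(x,F)\in\fn\times\cB\mid xF_j\subseteq F_{j-1}\mbox{ for all }j,\
xF_{j+1}\subseteq F_{j-1}\mbox{ for }j\in J\}.$$
Let $U_w$ be the group of upper unitriangular matrices $g$ for which $w^{-1}gw$
is lower triangular. The part $Z_{J,w}$ of $Z_J$ that lies over the Schubert
cell of $F^w$ is parametrised by
\begin{equation}\label{cell}
U_w\times(\fn\cap w\fn_Jw^{-1})\stackrel{\sim}{\longrightarrow}Z_{J,w},\qquad
(g,y)\mapsto(gyg^{-1},gF^w).
\end{equation}
These cells pave $Z_J$.

To a class in $G^{\T_d}(Z_J)$ we attach a function $f:\Sd\to S$, as follows.
Push the class forward to the smooth variety $\fn\times\cB$, restrict it to the
fixed point $(0,F^w)$, and multiply by
$X^\rho:=X_1^{d-1}X_2^{d-2}\cdots X_{d-1}$; the result is $f(w)$. Tensoring with
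the line bundle $F_j/F_{j-1}$ multiplies $f$ by the function
$z_j:w\mapsto X_{w(j)}$. Set $S':=A[z_1^{\pm1},\dots,z_d^{\pm1}]$. Denote by
$C_{J,w}$ the function attached to the closure of $Z_{J,w}$.

Let $\Psi(J,w)$ be the set of pairs $k<l$ with
$\epsilon_{k,l}\notin w\fn_Jw^{-1}$. It consists of the pairs $k<l$ with
$w^{-1}(k)>w^{-1}(l)$, together with the increasing pairs $(w(j),w(j+1))$ with
$j\in J$. Let $E_J$ be the set of functions $f:\Sd\to S$ such that, for all $w$,
\begin{enumerate}
\item[(a)] $X_k-X_l$ divides $f(w)-f(s_{k,l}w)$ for all $k<l$;
\item[(b)] $\eta_{k,l}$ divides $f(w)$ for all $(k,l)\in\Psi(J,w)$.
\end{enumerate}
Conditions of these two kinds appear in \cite{kk} and \cite{gkv}; the way in
which we derive (b) from supports is that used for wheel conditions in
\cite{zhao}. We shall often use the fact that the $X_k-X_l$ and $\eta_{k,l}$,
for $k<l$, are pairwise non-associate primes of $S$. Fix a total order on $\Sd$
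that refines the Bruhat order.

\begin{lemma}\label{basis}
The above construction identifies $G^{\T_d}(Z_J)$ with $E_J$. The $C_{J,w}$ form
a basis of $E_J$, both over $S$ and over $S'$. The function $C_{J,w}$ is
supported on $\{v\mid v\leq w\}$, and $C_{J,w}(w)$ is a unit multiple of
$$\delta_{J,w}:=\prod_{k<l,\ s_{k,l}w>w}(X_k-X_l)\prod_{(k,l)\in\Psi(J,w)}\eta_{k,l}.$$
\end{lemma}

\begin{proof}
The $S$-algebra $G^{\T_d}(\fn\times\cB)$ is generated by the $z_j^{\pm1}$, so
(a) holds for every class. If $(k,l)\in\Psi(J,w)$, then the line
$\C\epsilon_{k,l}\times\{F^w\}$ meets $Z_J$ only at its origin. The restriction
to this line of a class from $Z_J$ is therefore a multiple of $1-q^2X_l/X_k$,
and this gives (b). Near $(0,F^w)$, the closure of $Z_{J,w}$ is the smooth cell
(\ref{cell}). The Euler class of its normal space is $\delta_{J,w}$, up to a
unit. The claim about the support is clear.

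Let $0\neq f\in E_J$, and let $w$ be the last element of its support. By (a)
and (b), $\delta_{J,w}$ divides $f(w)$. Evaluation at $w$ is an isomorphism
$S'\to S$. So we can remove $w$ from the support by subtracting a unique
$S$-multiple, or a unique $S'$-multiple, of $C_{J,w}$. The lemma follows by
induction.
\end{proof}

The group $\Sd$ acts on functions $\Sd\to\mathrm{Frac}(S)$ by
$(s_kf)(w)=s_k(f(s_kw))$, and fixes the $z_j$. Hence (\ref{DL}) defines an
$S'$-linear action of $\He$ on such functions. Up to conventions, these are the
left Demazure--Lusztig operators of \cite{mns}.

\begin{lemma}\label{hecke}
\begin{enumerate}
\item $E_J$ is stable under $\He$.
\item For $I\subseteq\gc1,d-1\dc$, the module $E_J^I$ is the $S'$-span of those
$C_{J,w}$ with $s_kw<w$ for all $k\in I$.
\item The image of $G^{\T_d}(Z_J\cap\{x_{k,k+1}=0\})$ in $E_J$ is $SE_J^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
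Fix $k$, and write $\eta:=\eta_{k,k+1}$. Let $E'$ be defined in the same way as
$E_J$, but without condition (b) for the pair $(k,k+1)$. Thus
$\eta E'\subseteq E_J\subseteq E'$. Apart from the pair $(k,k+1)$, the
transposition $s_k$ carries $\Psi(J,s_kw)$ to $\Psi(J,w)$; so $E'$ is stable
under $s_k$.

Let $f\in E'$. Then $\partial_kf$ takes values in $S$, by (a). It satisfies (a)
and (b) for the pairs other than $(k,k+1)$, because $f-s_kf$ does. It satisfies
(a) for $(k,k+1)$, because it is $s_k$-invariant. Hence
$\partial_kE'\subseteq E'$, and 1 follows from (\ref{DL}). Note also that
$\partial_k(\eta)=-(q+q^{-1})$. Thus $T_kf=-qf$ if and only if $f/\eta$ is
$s_k$-invariant.

Suppose that $s_kw<w$, and let $P_k\subset GL_d$ be the minimal parabolic
subgroup attached to $s_k$. The part of $Z_J\cap(\fn_{\{k\}}\times\cB)$ over the
orbit $P_kF^w$ is a homogeneous vector bundle. It contains $Z_{J,w}$ as a dense
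open subset, since $(k,k+1)\in\Psi(J,w)$. So the closure of $Z_{J,w}$ is a
$P_k$-stable subvariety of $\fn_{\{k\}}\times\cB$, and its class there
restricts to an $s_k$-invariant function. Pushing forward to $\fn\times\cB$
multiplies this function by $-q\eta/X_k$. As $X^\rho/X_k$ is $s_k$-invariant,
we obtain $C_{J,w}\in E_J^k$. Conversely, the support of a nonzero element of
$E_J^I$ is stable under $s_k$ for $k\in I$, so its last element $w$ satisfies
$s_kw<w$. Subtracting as in Lemma~\ref{basis} gives 2.

The previous paragraph shows that the image in 3 contains $SE_J^k$. An element
of this image has the form $\eta f$, where $f$ comes from a class on
$\fn_{\{k\}}\times\cB$. So $f$ satisfies (a), and hence $f\in E'$. Now
$$\eta f=\eta\,\partial_k(X_kf)-X_{k+1}\,\eta\,\partial_kf\in SE_J^k,$$
as required.
\end{proof}

Let $E_\bullet$ be the cube complex of the $E_J$, for $J\subseteq J_\bc$, with
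the inclusions as maps. Let $b_\alpha$ act on it as $q^{1-c_\alpha}z_{j_\alpha}$.

\begin{proposition}\label{resolution}
\begin{enumerate}
\item $H_0(E_\bullet)\simeq N$ as $\He\otimes_AA_b$-modules.
\item $E_\bullet^I$ is a resolution of $N^I$ for every $I\subseteq\gc1,d-1\dc$.
\item $N$ has an $A_b$-basis such that each $N^k$ is spanned by a subset of it.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $C_w:=C_{\emptyset,w}$ and $\zeta_j:=qz_{j+1}-q^{-1}z_j$.

\step{Step 1: the homology of $E_\bullet^I$.}
Filter $E^I_\bullet$ by the last element of the support. By Lemmas~\ref{basis}
and \ref{hecke}, there is one graded piece for each $w$ whose left descent set
contains $I$, namely the cube complex of the ideals $\delta_{J,w}S$. We have
$\delta_{J,w}=\delta_{\emptyset,w}\prod_{j\in J}\kappa_j$, where
$\kappa_j=\zeta_j(w)$ if $w(j)<w(j+1)$ and $\kappa_j=1$ otherwise. So the piece
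is the Koszul complex on the $\kappa_j$, for $j\in J_\bc$. It is exact unless
$w$ is increasing on each column block. In that case it is a resolution of
$S'/(\zeta_j\mid j\in J_\bc)=A_b$.

Hence $E_\bullet^I$ has homology in degree $0$ only. Further,
$H_0(E^I_\bullet)$ is free over $A_b$ on the images of those $C_w$ for which $w$
is increasing on the column blocks and has $I$ in its left descent set.

\step{Step 2: proof of 1.}
If $s_kw>w$, then $(T_k-q^{-1})C_w$ is supported on $\{v\mid v\leq s_kw\}$. Its
value at $s_kw$ is $-\eta_{k,k+1}\,s_k(C_w(w))/(X_k-X_{k+1})$, which is a unit
multiple of $\delta_{\emptyset,s_kw}$. By induction, $C_{\mathrm{id}}$ generates
$E_\emptyset$ over $\He$.

As $C_{\mathrm{id}}$ is supported at the identity,
$X_kC_{\mathrm{id}}=z_kC_{\mathrm{id}}$. For $j\in J_\bc$, condition (b) shows
that $\zeta_jE_\emptyset\subseteq E_{\{j\}}$ and that
$(T_j-q^{-1})C_{\mathrm{id}}\in E_{\{j\}}$. So the image of $C_{\mathrm{id}}$
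satisfies the relations of Lemma~\ref{presentation}. We obtain a surjection
$N\to H_0(E_\bullet)$ between free $A_b$-modules of the same finite rank, and it
is an isomorphism.

\step{Step 3: proof of 2 and 3.}
By Step 1, $H_0(E_\bullet^I)$ is the submodule of $N$ spanned by a subset of the
basis given by the $C_w$. It lies in $N^I$. The two modules agree after
tensoring with $\Q(q)$, because the finite Hecke algebra is then semisimple and
$M\mapsto M^I$ is exact. As $N/H_0(E^I_\bullet)$ is torsion-free over $A$, they
are equal.
\end{proof}

\subsection{Reduction of the Hochschild complex.}

\begin{proposition}\label{reduction}
The complexes $\mathbf{C}$ and $\bD(N)$ are quasi-isomorphic over $\Lambda$.
\end{proposition}

\begin{proof}
We sort the generators by rows, and then unroll the cyclic rotation of each
row, in the spirit of \cite{gj}.

\step{Step 1: sorting.}
In this step we work over $A_b$. Let $\bi=(i_1,\dots,i_d)$ be a word in which
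each $i$ occurs $r_i$ times. Define a linear map $Y_\bi$ from $N$ to the free
algebra by
$$Y_\bi(e_{\alpha_1}\otimes\dots\otimes e_{\alpha_d})
:=Y_{i_1,\alpha_1}\cdots Y_{i_d,\alpha_d}.$$
The module $N^l$ is spanned by the tensors having
$e_\beta\otimes e_\alpha-q^{-1}e_\alpha\otimes e_\beta$, with $\alpha<\beta$, in
positions $l,l+1$. So the relations of $R$ in these positions read
\begin{equation}\label{rels}
Y_\bi(v)=Y_{s_l\bi}(T_lv)\ \mbox{ if }i_l>i_{l+1},\qquad
Y_\bi(N^l)=0\ \mbox{ if }i_l=i_{l+1}.
\end{equation}
Sort $\bi$ into increasing order without interchanging equal letters. Let
$w(l)$ be the final position of the $l$th letter, and set $\theta_\bi:=T_w$. If
$i_l>i_{l+1}$, then $\theta_\bi=\theta_{s_l\bi}T_l$. If $i_l=i_{l+1}$, then
$w(l+1)=w(l)+1$; so $\theta_\bi T_l=T_{w(l)}\theta_\bi$, and
$\theta_\bi N^l=N^{w(l)}$.

Consider the span of the chains $f_0\otimes\dots\otimes f_k$ of weight
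$(\br,\bc)$ in which $f_0\cdots f_j$ has $y^i_j$ factors from row $i$, where
$0\leq y_0^i\leq\dots\leq y^i_k=r_i$ are given. Set
\begin{equation}\label{Ny}
I(y):=\{(i,j)\in\widehat I\mid j\not\equiv y^i_0,\dots,y^i_k\ (\mathrm{mod}\ r_i)\},
\qquad N_y:=N\Big/\sum_{s\in I(y)}N^s.
\end{equation}
This span is presented by the relations (\ref{rels}) inside each tensor factor.
The relations of the first kind identify all the copies of $N$ by means of the
$\theta_\bi$. Those of the second kind then give exactly the $N^s$ with
$s\in I(y)$. Hence $Y_\bi(v)\mapsto\theta_\bi v$ identifies the span with $N_y$.
The faces $d_j$ with $j<k$ become the natural projections.

To find the last face, let $i=i_d$ and $\bi'=(i_d,i_1,\dots,i_{d-1})$. If
$\theta$ sorts $(i_1,\dots,i_{d-1})$, then
$$\theta_\bi=T_{p_i}\cdots T_{d-1}\,\theta,\qquad
\theta_{\bi'}=T_{p_{i-1}}\cdots T_1\,\pi\theta\pi^{-1}.$$
So $\theta_{\bi'}\pi\theta_\bi^{-1}=\pi_i$, by (\ref{pii}). Extend scalars to
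$\Lambda$. Applying $\sigma$ to a last generator from row $i$, and moving it to
the front, now acts as $a_i\pi_i$. Therefore $d_k$ is induced by
$\prod_i(a_i\pi_i)^{r_i-y^i_{k-1}}$.

\step{Step 2: unrolling.}
For $r\geq1$, let $\mathcal{E}(r)$ be the simplicial set whose $k$-simplices are
the integer sequences $y_0\leq\dots\leq y_k\leq y_0+r$, with $d_j$ omitting
$y_j$. It is the union of the simplices $\gc p,p+r\dc$, for $p\in\Z$. Starting
from one of them, the others can be attached one at a time along a facet. So
$\mathcal{E}(r)$ is contractible.

Formula (\ref{Ny}) makes sense for every simplex $y$ of
$\mathcal{E}:=\prod_i\mathcal{E}(r_i)$, and $I(y)$ is proper. Let
$\mathbf{Q}:=\bigoplus_yN_y$ be the chain complex whose faces are the natural
projections. Let $a_i^{-1}$ act on $\mathbf{Q}$ by adding $1$ to every $y^i_j$
and applying $\pi_i$. The resulting action of $\Z^m$ on simplices is free, and
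each orbit contains exactly one simplex with $y^i_k=r_i$ for all $i$. The last
face of such a simplex is brought back to this form by adding $r_i-y^i_{k-1}$
to the $i$th sequence. By Step 1, $\mathbf{Q}\simeq\mathbf{C}$ as complexes of
$\Lambda$-modules.

\step{Step 3: comparison with $\bD(N)$.}
Consider the first quadrant double complex of $\Lambda$-modules
$$\bigoplus_{y}\ \bigoplus_{I\subseteq I(y)}N^I\otimes{\textstyle\bigwedge^{|I|}}\Z^I,$$
with the simplicial and cube differentials; here $a_i^{-1}$ acts on $y$, $I$
and $N$ at once. For fixed $y$, the cube complex is a resolution of $N_y$. This
follows, after rotation, from Proposition~\ref{resolution}(3). For fixed proper
$I$, the simplices with $I\subseteq I(y)$ are those whose entries avoid $I$.
They form a copy of $\prod_i\mathcal{E}(r_i')$, where $r'_i\geq1$ is the number
of $(i,j)$ outside $I$, and this is contractible. So the total complex maps
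quasi-isomorphically, and $\Lambda$-linearly, onto both $\mathbf{Q}$ and
$\bD(N)$.
\end{proof}

\subsection{The passage to geometry.}

The ideal $\mathfrak{p}:=S\cap\ker\chi$ is generated by the $d-m$ elements
$\eta_{k,k+1}$ with $k\in I_\br$. It defines a subtorus $\T'\subseteq\T_d$ with
representation ring $A_a$. This subtorus acts on
$$Z^1_J:=\{(x,F)\in Z_J\mid x_{k,k+1}=1\mbox{ for all }k\in I_\br\}.$$

\begin{proposition}\label{acyclic}
$\bD(E_J)$ is a resolution of $G^{\T'}(Z^1_J)$. The augmentation is linear over
$A_a$ and over $S'$, and is natural in $J$.
\end{proposition}

\begin{proof}
Let $Z_J^\circ$ be the open subset of $Z_J$ where $x_{k,k+1}\neq0$ for all
$k\in I_\br$. Lemmas~\ref{lemmaD}(1) and \ref{hecke}(3), together with the
localisation sequence, give $H_0(\bD(E_J))=G^{\T_d}(Z_J^\circ)$. As
$Z_J^\circ=\T_d\times^{\T'}Z_J^1$, this is $G^{\T'}(Z^1_J)$.

By Lemma~\ref{hecke}(2) and rotation, $\bD(E_J)$ is a complex of finitely
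generated free $S'$-modules, in degrees $0,\dots,d-m$. A symmetric Laurent
polynomial in the $X_k$ acts on $E_J$ as the same polynomial in the $z_k$. So,
by Lemma~\ref{lemmaD}(2), the homology is annihilated by the ideal of $S'$
generated by $\mathfrak{p}\cap S^{\Sd}$. The rings $S$ and $S'$ are finite and
free over $S^{\Sd}$, so this ideal has height $d-m$.

Now apply the acyclicity lemma of Peskine and Szpiro, see
\cite[Lemma 20.11]{eis}: over a regular ring, a complex of finitely generated
free modules in degrees $0,\dots,e$ is exact in positive degrees if it is so at
every prime of height less than $e$.
\end{proof}

For $J\subseteq J_\bc$ and $L\subseteq\gc1,n\dc$, let $V_{J,L}$ be the variety
of triples $(x,F,u)$, where $(x,F)\in Z_J^1$ and $u=(u_1,\dots,u_n)$ is a family
of linear forms on $\C^d$ such that
$$u_\alpha(F_{j_\alpha-1})=0\ \mbox{ for all }\alpha,\qquad
u_\alpha(F_{j_\alpha})=0\ \mbox{ for }\alpha\in L.$$
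The torus $\T$ acts on $(x,F)$ through $\T'$, and on the forms by
$u_\alpha\mapsto b_\alpha q^{c_\alpha-1}u_\alpha h^{-1}$. Each $V_{J,L}$ is
paved. Indeed, conjugation by $g$ in (\ref{cell}) does not change the entries
$y_{k,k+1}$, so the equations of $Z_J^1$ either have no solution or fix some
coordinates of $y$; and each $u_\alpha g$ ranges over a coordinate subspace.

The $V_{J,L}$ are the intersections of the $d$ closed subvarieties
$V_{\{j\},\emptyset}$ and $V_{\emptyset,\{\alpha\}}$ of
$V:=V_{\emptyset,\emptyset}$. Let $V^\circ$ be the complement in $V$ of their
union.

\begin{lemma}\label{open}
$V^\circ$ is $\T$-equivariantly isomorphic to the product of $\cP$ and a linear
representation of $\T$.
\end{lemma}

\begin{proof}
At a point of $V^\circ$, the form $u_\alpha x^j$ vanishes on $F_{j_\alpha+j-1}$
but not on $F_{j_\alpha+j}$, for $0\leq j<c_\alpha$. So these forms are a basis
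of the dual space, they determine $F$, and
\begin{equation}\label{columns}
\dim\langle u_\beta x^j\mid\beta\leq\alpha,\ j\geq0\rangle=c_1+\dots+c_\alpha
\quad\mbox{for all }\alpha.
\end{equation}
Conversely, suppose that (\ref{columns}) holds. As $x$ is nilpotent, these
forms are a basis, and the flag that they define gives a point of $V^\circ$.
Thus $V^\circ$ is the variety of pairs $(x,u)$ satisfying (\ref{columns}), where
$x\in\fn$ and $x_{k,k+1}=1$ for $k\in I_\br$.

For such a pair and $v\in\C^d$, let $\varphi(v)$ be the row of polar parts with
entries $\sum_{l\geq1}u_\alpha(x^{l-1}v)t^{-l}$. The map $\varphi$ is injective,
and $\varphi x=t\varphi$. Let $P$ be the matrix with rows
$P_i:=\varphi(\epsilon_{p_i})$. Under $x$, the vectors
$\epsilon_{p_1},\dots,\epsilon_{p_i}$ generate
$\langle\epsilon_1,\dots,\epsilon_{p_i}\rangle$. Together with (\ref{columns}),
this shows that $P\in\cP$. Next, define $g$ by
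$g\epsilon_{p_i-j}:=x^j\epsilon_{p_i}$ for $0\leq j<r_i$. It belongs to the
affine space $U$ of upper unitriangular matrices that fix every
$\epsilon_{p_i}$.

The map $(x,u)\mapsto(P,g)$ is an isomorphism onto $\cP\times U$. Indeed, for
$P\in\cP$, the $t^jP_i$ with $j<r_i$ form a basis of the row module. So we can
define $\varphi$ by $\varphi(g\epsilon_{p_i-j}):=t^jP_i$, set
$x:=\varphi^{-1}t\varphi$, and take the $u_\alpha$ to be the residues of
$\varphi$. This is a regular inverse.

By (\ref{chi}), the torus acts on $g$ by conjugation, and it multiplies
$P_{\ia,l}=u_\alpha(x^{l-1}\epsilon_{p_i})$ by
$b_\alpha q^{c_\alpha-1}\cdot q^{-2(l-1)}\cdot a_iq^{r_i-1}$. This agrees with
(\ref{action}).
\end{proof}

We can now prove the main results.

\begin{theorem}\label{integral}
Over $\Lambda=\Z[q^{\pm1},a_i^{\pm1},b_\alpha^{\pm1}]$, the Hochschild complex
$\mathbf{C}$ is homotopy equivalent to the cube complex $\mathbf{G}$ of the
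finitely generated free modules $G^\T(V_{J,L})$, with direct images as maps.
Hence $\mathbf{G}$ computes the twisted Hochschild homology of quantum matrices
over every commutative ring. In particular,
$H_0(\mathbf{C})\simeq G^\T(\cP_{\br,\bc})$.
\end{theorem}

\begin{proof}
By Proposition~\ref{reduction}, $\mathbf{C}$ is quasi-isomorphic to $\bD(N)$.
The total complex of $\bD(E_\bullet)$ maps quasi-isomorphically onto $\bD(N)$,
by Proposition~\ref{resolution}(2) and rotation. By
Proposition~\ref{acyclic}, it also maps quasi-isomorphically onto the cube
complex $\mathbf{G}'$ of the $G^{\T'}(Z_J^1)$, on which $b_\alpha$ acts as
$q^{1-c_\alpha}z_{j_\alpha}$.

The variety $V_{J,L}$ is a vector bundle over $Z^1_J$, and so
$G^\T(V_{J,L})=G^{\T'}(Z_J^1)\otimes_AA_b$. The direct image that removes
$\alpha$ from $L$ is multiplication by
$1-b_\alpha^{-1}q^{1-c_\alpha}z_{j_\alpha}$. For fixed $J$, we therefore have a
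Koszul resolution of $G^{\T'}(Z^1_J)$ with the above action of the $b_\alpha$.
Thus $\mathbf{G}$ is quasi-isomorphic to $\mathbf{G}'$, and hence to
$\mathbf{C}$. Both $\mathbf{C}$ and $\mathbf{G}$ are complexes of free modules
in nonnegative degrees, so they are homotopy equivalent. Finally,
$H_0(\mathbf{G})=G^\T(V^\circ)=G^\T(\cP)$, by Lemma~\ref{open}.
\end{proof}

\begin{theorem}\label{main}
For all $q,a_i,b_\alpha\in K^*$ and all $k\geq0$,
$$\dim_K\HH_k^\sigma(\oq(M_{m,n}))_{\br,\bc}=h_k(\cP^\sigma_{\br,\bc}).$$
\end{theorem}

\begin{proof}
Let $\Gamma\subseteq\T$ be the common kernel of the characters that take the
value $1$ in $K$. A character of $\T$ is trivial on $\Gamma$ if and only if it
takes the value $1$ in $K$. In particular, $\cP^\Gamma=\cP^\sigma_{\br,\bc}$,
and every character of $\Gamma$ has a well-defined value in $K$.

Let $\mathcal{X}$ be a paved $\T$-variety. The fixed loci of its cells pave
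$\mathcal{X}^\Gamma$, and we have isomorphisms
$$G^\T(\mathcal{X})\otimes_\Lambda K\longleftarrow
G^\T(\mathcal{X}^\Gamma)\otimes_\Lambda K\longrightarrow
G(\mathcal{X}^\Gamma)\otimes_\Z K\longrightarrow H_*^{BM}(\mathcal{X}^\Gamma,K).$$
The first map is the direct image. It is triangular in the bases given by the
cells, and its diagonal entries are products of terms $1-\lambda^{-1}$ with
$\lambda\neq1$ in $K$. The second map sends a sheaf to the sum of its
$\Gamma$-isotypic components, each multiplied by the value of its character; it
preserves the bases given by the cells. The third is the Riemann--Roch map,
\cite[Theorem 18.3 and Example 19.1.11]{ful}. All three commute with direct
images under closed embeddings. So, by Theorem~\ref{integral},
$\HH_*^\sigma(R)_{\br,\bc}$ is the homology of the cube complex of the
$H_*^{BM}(V_{J,L}^\Gamma,K)$.

Up to extension of scalars, this complex is dual to the first page of the
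Mayer--Vietoris spectral sequence of mixed Hodge structures
$$\mathsf{E}_1^{k,l}=\bigoplus_{|J|+|L|=k}H^l_c(V_{J,L}^\Gamma,\Q)
\ \Longrightarrow\ H_c^{k+l}((V^\circ)^\Gamma,\Q).$$
As the $V_{J,L}^\Gamma$ are paved, $\mathsf{E}_1^{k,l}$ is pure of weight $l$,
and is zero for odd $l$. Hence the sequence degenerates at the second page, and
$\mathsf{E}_2^{k,2e}=\gr^W_{2e}H_c^{2e+k}((V^\circ)^\Gamma,\Q)$. By
Lemma~\ref{open}, $(V^\circ)^\Gamma$ is the product of $\cP^\sigma_{\br,\bc}$
and an affine space. The theorem follows.
\end{proof}

For example, take $m=n=2$, $\br=\bc=(1,1)$ and $\sigma=\mathrm{id}$. If
$q^2\neq1$, then only simple poles are allowed. So $\cP^\sigma=GL_2(\C)$, and
the homology has dimensions $1,2,1$. If $q=1$, then $P_{2,2}$ may have a double
pole. A second component appears, and the dimensions are $2,4,2$, which are
those of the differential forms of this weight.

The theorem also covers multiparameter quantum matrices, \cite{ast}. These are
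obtained by twisting the product of $R$ by a bicharacter $\omega$ of the weight
lattice. Multiply a chain $f_0\otimes\dots\otimes f_k$ of weight $\gamma$ by
$\prod_{j<l}\omega(f_j,f_l)$. This identifies the Hochschild complex of the
twisted algebra in weight $\gamma$ with that of $R$, for the automorphism
$f\mapsto\omega(f,\gamma)\omega(\gamma,f)^{-1}\sigma(f)$.

\section{On weights, Hochschild cohomology and roots of unity.}

In this section, we draw some consequences from Theorem~\ref{main}. We denote
by $\ell$ the order of $q^2$ in $K^*$, which may be infinite.

\subsection{The weights that occur.}

Give $Y_{\ia}$ the filtration degree $i\alpha$. The associated graded algebra
$\overline R$ is the quantum affine space obtained by dropping the term in
$q-q^{-1}$ from the relations. It is the algebra produced by Cauchon's deleting
derivations algorithm, \cite{cau}, on which \cite{ll} is based.

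Let $\tau$ be an automorphism of $R$ with $\tau(Y_{\ia})=\tau_{\ia}Y_{\ia}$, and
let $\gamma=(\gamma_{\ia})$ be a matrix of nonnegative integers with row sums
$\br$ and column sums $\bc$. Set
$$l_{\ia}:=\sum_{\beta\leq\alpha}\gamma_{i,\beta}+\sum_{j<i}\gamma_{j,\alpha}.$$
We say that $\gamma$ is {\em $\tau$-admissible} if
$\tau_{\ia}q^{r_i+c_\alpha}=q^{2l_{\ia}}$ whenever $\gamma_{\ia}>0$.

In $\overline R$ we have
$Y^\gamma Y_{\ia}=q^{2l_{\ia}-r_i-c_\alpha}Y_{\ia}Y^\gamma$. The quantum Koszul
resolution, \cite{wam}, shows that $\HH_*^\tau(\overline R)$ is computed in
multidegree $\gamma$ by the Koszul complex on the scalars
$\tau_{\ia}-q^{2l_{\ia}-r_i-c_\alpha}$, for $(\ia)$ in the support of $\gamma$.
The spectral sequence of the filtration therefore gives
\begin{equation}\label{bound}
\dim\HH_k^\tau(R)_{\br,\bc}\leq
\sum_{\gamma\ \tau\mbox{\scriptsize-admissible}}\binom{|\mathrm{supp}\,\gamma|}{k}.
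\end{equation}
The inequality is strict in the example above when $q^2\neq1$. However, a weight
never disappears completely.

\begin{corollary}\label{weights}
The following are equivalent.
\begin{enumerate}
\item $\HH_*^\sigma(R)_{\br,\bc}\neq0$.
\item There is a $\sigma$-admissible matrix with row sums $\br$ and column sums
$\bc$.
\item $\HH_0^\sigma(R)_{\br,\bc}\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In view of (\ref{bound}), we need only show that 2 implies 3. A nonempty variety
has $h_0>0$, because of its top compactly supported cohomology. So it is enough
to find a $\Gamma$-fixed point of $V^\circ$.

Let $\gamma$ be admissible, and consider the triples $(i,\alpha,j)$ with
$1\leq j\leq\gamma_{\ia}$. The {\em row order} is the lexicographic order on
$(i,-\alpha,j)$, and the {\em column order} is that on $(-\alpha,i,j)$. Label
$\epsilon_1,\dots,\epsilon_d$ by the triples in row order, and let $F$ be the
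coordinate flag given by the column order. Set $x_{k,l}=1$ if $k$ immediately
precedes $l$ either among the triples with a given $i$, in row order, or among
those with a given $\alpha$, in column order. Set $x_{k,l}=0$ otherwise. Then
$x$ is strictly upper triangular for both orders. Let $u_\alpha$ be the
coordinate form of the first triple of column $\alpha$. Then
$(x,F,u)\in V^\circ$.

Suppose that $\epsilon_k$ has label $(i,\alpha,j)$. Its position in row $i$ is
$j'=j+\sum_{\beta>\alpha}\gamma_{i,\beta}$, and its position in column $\alpha$
is $j''=j+\sum_{i'<i}\gamma_{i',\alpha}$. So $r_i-j'+j''=l_{\ia}$. By
(\ref{chi}) and admissibility, we have on $\Gamma$
$$X_k=a_i^{-1}q^{r_i+1-2j'}=b_\alpha q^{c_\alpha+1-2j''}.$$
It follows that $\Gamma$ fixes $x$ and each $u_\alpha$.
\end{proof}

\subsection{Hochschild cohomology.}

Write $\br+n$ for $(r_1+n,\dots,r_m+n)$, and define $\bc+m$ similarly. In the
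next statement the weight may have negative entries.

\begin{theorem}\label{cohomology}
Let $\nu(Y_{\ia}):=q^{2(i+\alpha-1)-m-n}Y_{\ia}$. For every $q\in K^*$, every
weight $(\br,\bc)$ and every $k$,
$$\dim_K\HH^k(R)_{\br,\bc}=h_{mn-k}(\cP^\nu_{\br+n,\bc+m}).$$
(The variety is empty if $\br+n$ or $\bc+m$ has a negative entry.) A weight
occurs in $\HH^*(R)$ if and only if it occurs in $\HH^{mn}(R)$.
\end{theorem}

\begin{proof}
The iterated Ore extension $R$ is Artin--Schelter regular, with dimension and
Gorenstein parameter both equal to $mn$. So it is twisted Calabi--Yau,
\cite[Lemma 1.2]{rrz}. Van den Bergh duality, \cite{vdb}, gives a
weight-preserving automorphism $\tau$ and isomorphisms
$\HH^k(R)\simeq\HH^\tau_{mn-k}(R)$, which shift weights by a fixed weight of
total degree $mn$. Each $Y_{\ia}$ spans its weight space, so $\tau$ rescales the
generators.

Now $1\in\HH^0(R)$ gives a nonzero element of $\HH_{mn}^\tau(R)$ of total degree
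$mn$. By (\ref{bound}), the matrix whose entries are all $1$ must be
$\tau$-admissible, and the shift must be its weight. For this matrix
$l_{\ia}=i+\alpha-1$; so $\tau=\nu$. It remains to apply Theorem~\ref{main} and
Corollary~\ref{weights}.
\end{proof}

Let $\Pi$ be the open positroid variety in the Grassmannian of $m$-planes in
$\C^{m+n}$ on which all the cyclically consecutive Pl\"ucker coordinates are
nonzero.

\begin{corollary}
Suppose that $\ell\geq\min(m,n)$. Then the weight zero part of $\HH^k(R)$ has
the same dimension as $H^k(\Pi,\Q)$. If, further, $m$ and $n$ are coprime, then
$$\sum_k\dim\HH^k(R)_{0}\,z^k=(1+z)^{m+n-1}\sum_Dz^{(m-1)(n-1)-2\,\mathrm{area}(D)},$$
where $D$ runs over the Dyck paths in an $m\times n$ rectangle, and
$\mathrm{area}(D)$ is the number of whole squares between $D$ and the diagonal.
\end{corollary}

\begin{proof}
By symmetry, we may assume that $m\leq n$. Let $P$ be a point of the variety in
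Theorem~\ref{cohomology}. Only powers $t^{-l}$ with $l\equiv i+\alpha-1$ modulo
$\ell$ occur in $P_{\ia}$. We claim that $l\leq i+\alpha-1$. Indeed, $t^m$ times
column $\alpha$ lies in the module generated by the earlier columns. By
induction on $\alpha$, we obtain $l\leq i+\alpha-2+m<i+\alpha-1+\ell$, which
proves the claim.

Consider any $P$ that satisfies these congruences and bounds, and set
$\overline P:=(P_{\ia,i+\alpha-1})$. The minor of $P$ on rows $I$ and columns
$L$ has a pole of order at most $\sum_{i\in I}i+\sum_{\alpha\in L}(\alpha-1)$.
The coefficient at this order is the same minor of $\overline P$. Inside the
top left $i\times\alpha$ submatrix, the largest value of this bound is
$i\alpha$, and it is attained only by the largest square with lower right
corner $(\ia)$. So the degree conditions say that these square minors of
$\overline P$ are nonzero whenever $i=m$ or $\alpha=n$. These are the conditions
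that define $\Pi$ in a standard affine chart. Thus the variety is the product
of $\Pi$ and an affine space.

As $\Pi$ is smooth, Poincar\'e duality gives
$$\sum_kh_k(\Pi)z^k=\sum_{e,j}\dim\gr^W_{2e}H^j(\Pi,\Q)\,z^{2e-j}.$$
This is the mixed Hodge polynomial of $\Pi$, as normalised in \cite{gl},
evaluated at $(z^2,1)$. That polynomial is symmetric in its two variables,
\cite[Section 1.3]{gl}; so the sum equals $\sum_j\dim H^j(\Pi,\Q)z^{mn-j}$. For
coprime $m$ and $n$, it equals $(1+z)^{m+n-1}\sum_Dz^{2\,\mathrm{area}(D)}$, by
\cite[Theorem 1.1]{gl}. Both statements now follow from
Theorem~\ref{cohomology}.
\end{proof}

For $m=n$, the space $H^1(\Pi,\Q)$ has dimension $2n-1$, in agreement with
\cite{ll}. The homology of $\oq(GL_n)$ is obtained from that of $\oq(M_n)$ by
inverting the quantum determinant. We have not described multiplication by the
quantum determinant geometrically, and so we do not claim a corresponding
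formula for $\oq(GL_n)$ or $\oq(SL_n)$.

\subsection{Linkage and translation at roots of unity.}

Suppose that $\ell$ is finite, that all $r_i,c_\alpha>0$, and that
$$a_ib_\alpha q^{r_i+c_\alpha}=q^{2(\mu_\alpha-\lambda_i)}$$
for some $\lambda\in\Z^m$ and $\mu\in\Z^n$. When $q$ has odd order, this covers
every weight of the ordinary Hochschild homology and cohomology. Set
$\xi:=(\lambda,\mu)$ and $\xi':=(\lambda+\br,\mu-\bc)$, both in $\Z^{m+n}$. By
Theorem~\ref{main}, the dimension of $\HH^\sigma_k(R)_{\br,\bc}$ depends only on
$\ell$, $\xi$ and $\xi'$. We denote it by $\beta_k(\ell;\xi,\xi')$.

\begin{theorem}
\begin{enumerate}
\item $\beta_k(\ell;\xi,\xi')=0$ unless $\xi'$ is congruent modulo $\ell$ to a
permutation of $\xi$.
\item Let $\phi:\Z\to\Z$ be strictly increasing, with
$\phi(e+\ell)=\phi(e)+\ell'$ for all $e$. Then
$\beta_k(\ell;\xi,\xi')=\beta_k(\ell';\phi(\xi),\phi(\xi'))$ for all $k$.
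\item The set of nonzero sequences $(\beta_k(\ell;\xi,\xi'))_{k\geq0}$ is the
same for all $\ell\geq m+n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The coordinates of $P\in\cP^\sigma_{\br,\bc}$ are the
$Q_{\ia,j}:=P_{\ia,\mu_\alpha-\lambda_i+j\ell}$, for
$\mu_\alpha+j\ell>\lambda_i$. For $e\in\Z$, let $M_e$ be the matrix with rows
$(i,j)$ such that $\lambda_i+j\ell\leq e$, columns $(\alpha,j')$ such that
$\mu_\alpha+j'\ell>e$, and entries $Q_{\ia,j'-j}$. The Hankel matrix of $P$ is
the direct sum of $M_0,\dots,M_{\ell-1}$.

The degree conditions on rows say that, for each $i_0$, the Hankel rows $(i,l)$
with $i\leq i_0$ and $l<r_i$ are a basis of the span of all Hankel rows with
$i\leq i_0$. The conditions on columns say the same of the Hankel columns
$(\alpha,l')$ with $l'\leq c_\alpha$. These conditions can be tested in each
$M_e$ separately. In $M_e$, the distinguished rows and columns are those with
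$$\lambda_i+j\ell\leq e<\lambda_i+r_i+j\ell,\qquad
\mu_\alpha-c_\alpha+j'\ell\leq e<\mu_\alpha+j'\ell.$$

If the variety is nonempty, then the numbers of distinguished rows and columns
both equal the rank of $M_e$. Compare these numbers at $e$ and at $e-1$. We find
that $\xi$ and $\xi'$ have equally many entries congruent to $e$, and this
proves 1.

The matrix $M_e$ and the conditions on it depend only on which entries of the
$\xi+j\ell$ and $\xi'+j\ell$ are at most $e$. For the data
$(\ell';\phi(\xi),\phi(\xi'))$, the coordinates $Q_{\ia,j}$ are the same, and
the conditions at $e'$ are the old conditions at the largest $e$ with
$\phi(e)\leq e'$. So the two varieties are isomorphic, and 2 follows from
Theorem~\ref{main}.

Finally, by 1, the entries of $\xi$ and $\xi'$ for a nonzero sequence lie in
$\ell_0\leq m+n$ classes modulo $\ell$. Apply 2 to an increasing bijection from
$\Z$ onto the union of these classes. This shows that the sequence occurs at
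order $\ell_0$. By 2 again, it occurs at every order $\ell'\geq\ell_0$.
\end{proof}

\end{document}
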